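\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{RE}[theorem]{Remark}
\newcounter{claimnb}[theorem]
\newtheorem{claim}[claimnb]{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}

\title{From group codes to ideal multipartite uniform clutters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a subgroup of a product of $n$ finite groups. Its words are the members of an $n$-partite $n$-uniform clutter. Abdi and Lee determined when this clutter is ideal for subspaces of $GF(q)^n$, $q>2$. We determine when it is ideal, and when it has the max-flow min-cut property, for every $S$ whose coordinate kernels generate a lattice with no step of index $2$. The groups may be distinct and non-abelian. This covers every $S$ of odd order and, for $q>2$, every subspace of a product of $GF(q)$-spaces of arbitrary dimensions.

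The excluded minors for idealness are the cycles of lengths $3$, $5$ and $9$. The ideal clutters are built by substitution from path clutters of layered digraphs and parity checks over the Klein four-group. For odd order, only path clutters occur. The Replication and $\tau=2$ Conjectures follow for this class. We also show that no finite list of non-ideal minors suffices once index $2$ is allowed, and we classify the ideal clutters of almost affine codes over every alphabet of size at least $3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{clutter} $\cC$ is a family of subsets of a finite ground set $V$, none containing another. The subsets are its \emph{members}, and a set that meets all of them is a \emph{cover}. The clutter is \emph{ideal} if the polyhedron $\{x\in\mathbb{R}_+^V: x(C)\geq 1\ \forall C\in\cC\}$ is integral. It has the \emph{max-flow min-cut (MFMC) property} if, for every $w\in\Z_+^V$, the minimum weight of a cover equals the maximum size of a multiset of members that uses each element $v$ at most $w_v$ times.

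The \emph{minor} obtained by deleting $I$ and contracting $J$ consists of the minimal sets in $\{C-J: C\in\cC,\ C\cap I=\emptyset\}$. The MFMC property implies idealness, and both properties pass to minors~\cite{Seymour77}. Write $C_m^2$ for the clutter of edges of a cycle of length $m$, and put $\Delta_3:=C_3^2$. For odd $m$ these clutters are non-ideal. The clutter $Q_6$ of triangles of $K_4$ is ideal but lacks the MFMC property.

\paragraph{Multipartite uniform clutters.}
A \emph{code} is a nonempty set $S\subseteq V_1\times\cdots\times V_n$ of \emph{words}, where the finite sets $V_i$ are regarded as disjoint. Its clutter is
\[
\mult(S):=\{\{x_1,\ldots,x_n\}: x\in S\}.
\]
Symbols that occur in no word are always discarded. We apply the terms ``ideal'' and ``minor'' to $S$ when we mean $\mult(S)$.

\paragraph{Vector spaces.}
Abdi, Cornu\'ejols, Guri\v{c}anov\'a and Lee~\cite{ACGL} showed that a subspace of $GF(2)^n$ is ideal exactly when its matroid has the sums of circuits property. Abdi and Lee~\cite{AL} settled the other finite fields. For $q\notin\{2,4\}$, a subspace of $GF(q)^n$ is ideal exactly when it has a basis with disjoint supports. For $q=4$, factors with a sunflower basis are also allowed. The excluded minor is $\Delta_3$ or $C_5^2$, depending on $q$. For every $q$, they showed that the MFMC property amounts to having a basis with disjoint supports.

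Their paper is the closest earlier work. It notes that $\mult(S)$ can be defined over any product of finite groups, and we know of no earlier classification in that setting.

\paragraph{Group codes.}
A \emph{group code} is a subgroup $S$ of a product $G_1\times\cdots\times G_n$ of finite groups. It has no underlying matroid in general, so we work with a lattice. The \emph{kernels} of $S$ are the normal subgroups $N_i:=\{x\in S:x_i=1\}$. Let $\cL(S)$ be the lattice generated by $S,N_1,\ldots,N_n$ under intersections and products. Call $S$ \emph{thick} if no member of $\cL(S)$ has index $2$ in another. The following codes are thick:
\begin{itemize}
\item every group code of odd order and, more generally, every one with no chief factor of order $2$;
\item every subspace of $GF(q)^{d_1}\times\cdots\times GF(q)^{d_n}$ with $q>2$.
\end{itemize}
The case $d_1=\cdots=d_n=1$ is the setting of Theorems 1.1--1.3 of~\cite{AL}.

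\paragraph{Our results I.}
A code $S$ is a \emph{path code} if its coordinates can be ordered so that $x\in S$ whenever each consecutive pair $(x_i,x_{i+1})$ occurs in some word of $S$. Thus the members of $\mult(S)$ are the vertex sets of the $V_1$--$V_n$ paths in a digraph with layers $V_1,\ldots,V_n$. A subspace of $GF(q)^n$ is a path code exactly when it has a basis with disjoint supports. Over groups there are many more examples, namely the state sequences of group trellises~\cite{FT}.

\begin{theorem}[proved in Section~\ref{sec:helly}]\label{odd}
For a group code $S$ of odd order, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mult(S)$ is ideal,
\item $S$ is a path code,
\item $\mult(S)$ has none of $\Delta_3,C_5^2,C_9^2$ as a minor.
\end{enumerate}
\end{theorem}

The general case needs one more building block. For an abelian group $D$, let
\[
\Par_m(D):=\{\delta\in D^m:\delta_1+\cdots+\delta_m=0\}.
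\]
Let $\V:=\Z_2^2=\{0,a,b,c\}$. The \emph{Klein codes} are the codes $\Par_m(\V)$ with $m\geq3$.

Take a clutter $\cC$ and, for each of its elements $v$, a clutter $\cD_v\notin\{\emptyset,\{\emptyset\}\}$, on pairwise disjoint ground sets. \emph{Substituting} the $\cD_v$ into $\cC$ gives the clutter of all sets $\bigcup_{v\in C}D_v$ with $C\in\cC$ and $D_v\in\cD_v$. The following is our main theorem.

\begin{theorem}[proved in Section~\ref{sec:klein}]\label{main}
For a thick group code $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mult(S)$ is ideal,
\item $\mult(S)$ is built by repeated substitution from clutters of path codes and Klein codes,
\item $\mult(S)$ has none of $\Delta_3,C_5^2,C_9^2$ as a minor.
\end{enumerate}
\end{theorem}

The minor $C_9^2$ does not appear in~\cite{AL}. It cannot be omitted, even for $GF(3)$-linear codes (Remark~\ref{nine}).

One can also keep the matroid and give up the algebra. A code $S\subseteq A^n$ is \emph{almost affine} if the size of each of its projections is a power of $|A|$~\cite{SA}. Linear codes, MDS codes and Latin hypercubes are examples.

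\begin{theorem}[proved in Section~\ref{sec:aa}]\label{aa}
For an almost affine code $S$ over an alphabet of any size $q\geq3$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mult(S)$ is ideal,
\item after relabeling the symbols in each coordinate, $S$ is a product of one-word codes, repetition codes and, if $q=4$, Klein codes whose coordinates may be repeated,
\item $\mult(S)$ has neither $\Delta_3$ nor $C_5^2$ as a minor.
\end{enumerate}
\end{theorem}

\paragraph{Our results II.}
A \emph{chain ring} is a finite commutative ring whose ideals are totally ordered, such as $GF(q)$ or $\Z_{p^k}$. Characteristic $2$ is allowed here, so the next result contains Theorem 1.4 of~\cite{AL} for every $q$.

\begin{theorem}[proved in Section~\ref{sec:helly}]\label{mfmc}
Let $S$ be a thick group code, or a submodule of $R^n$ for a chain ring $R$. The following are equivalent:
\begin{enumerate}[(i)]
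\item $\mult(S)$ has the MFMC property,
\item $S$ is a path code,
\item $\mult(S)$ has none of $\Delta_3,Q_6,C_5^2,C_9^2$ as a minor.
\end{enumerate}
Over a chain ring, $C_5^2$ and $C_9^2$ may be left out of (iii).
\end{theorem}

\begin{CO}[proved in Section~\ref{sec:conj}]\label{conj}
The clutters in Theorem~\ref{mfmc} satisfy the Replication Conjecture and the $\tau=2$ Conjecture.
\end{CO}

It is natural to ask whether thickness can be removed, perhaps at the cost of finitely many more excluded minors. The answer is no.

\begin{theorem}[proved in Section~\ref{sec:two}]\label{sharp}
For each $n\geq4$ there is a group code $F_n$ over elementary abelian $2$-groups with the following properties.
\begin{enumerate}[(1)]
\item If $n$ is odd, then $F_n$ has a $C_n^2$ minor, but each minor with fewer than $n$ elements has the MFMC property.
\item If $n$ is even, then $F_n$ has the MFMC property but is not a path code.
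\end{enumerate}
\end{theorem}

We leave open the structure of the ideal group codes that are not thick.

\paragraph{Organization of the paper.}
Section~\ref{sec:tools} collects tools for finding minors. The argument then splits according to whether every projection of $S$ is determined by its pairs of coordinates. Section~\ref{sec:critical} shows that a failure of this property produces a parity check. When there is no failure, Section~\ref{sec:helly} shows that excluding $C_9^2$ makes $\cL(S)$ distributive, and orders the coordinates using a theorem of Tucker. Section~\ref{sec:klein} shows that a longest parity check splits off by substitution. Sections~\ref{sec:aa}--\ref{sec:conj} prove the remaining results.

\section{Codes and their minors}\label{sec:tools}

For $K\subseteq[n]$, write $x|_K$ for the subword of $x$ on $K$, and $S|_K$ for the \emph{projection} $\{x|_K:x\in S\}$. A \emph{restriction} of $S$ is a nonempty set $S\cap(V_1'\times\cdots\times V_n')$ with $V_i'\subseteq V_i$. Projections are contraction minors, and restrictions are deletion minors. The \emph{hull} of a set of words is the smallest restriction containing them. Call a code \emph{admissible} if it has none of $\Delta_3,C_5^2,C_9^2$ as a minor.

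For a group code we assume that $S$ projects onto each $G_i$. Put $N_K:=\bigcap_{i\in K}N_i$, with $N_\emptyset=S$. A word is \emph{supported on} $X$ if its entries outside $X$ equal $1$. If $A\in\cL(S)$, then $A|_K\cong A/(A\cap N_K)$, and its kernels are the images of the groups $A\cap N_i$. Hence $A|_K$ is thick whenever $S$ is.

\paragraph{Finding cycles.} The case $m=3$ of the next lemma is the idea behind \cite[Lemma 4.1]{AL}.

\begin{LE}\label{cycle}
Let $w^1,\ldots,w^m$ be words of a code, where $m\geq3$ and indices are cyclic. Suppose that for each $t$, some element $e_t$ lies in $w^t$ and $w^{t+1}$ and in no other of these words. If every word in their hull contains $e_{t-1}$ and $e_t$ for some $t$, then the code has a $C_m^2$ minor. In particular, this holds if the words form their own hull.
\end{LE}
\begin{proof}
Restrict to the hull and contract every element other than $e_1,\ldots,e_m$. The minimal sets that remain are the pairs $\{e_{t-1},e_t\}$.
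\end{proof}

\begin{LE}\label{small}
The following statements hold.
\begin{enumerate}[(1)]
\item If $2\delta\neq0$ for some $\delta\in D$, then $\Par_3(D)$ has a $\Delta_3$ minor.
\item $\mult(\Par_3(\Z_2))\cong Q_6$, and $\Par_3(\Z_2^3)$ has a $C_5^2$ minor.
\item The code $\{\delta\in\V^5:\delta_1+\delta_2=\delta_3+\delta_4=\delta_5\}$ has a $\Delta_3$ minor.
\item The code $\Theta:=\{((s,t),(r,t),(r,s)):r,s,t\in\Z_3\}$ has a $C_9^2$ minor.
\end{enumerate}
\end{LE}
\begin{proof}
The statement about $Q_6$ is immediate. For the others we list, in cyclic order, words that form their own hull and satisfy Lemma~\ref{cycle}. Over fields, (1)--(3) are known from~\cite{AL}.

{\bf (1)} Take $(0,0,0)$, $(\delta,-\delta,0)$, $(\delta,0,-\delta)$.

{\bf (2)} For a basis $\alpha,\beta,\gamma$, take $(0,\alpha,\alpha)$, $(0,0,0)$, $(\beta,0,\beta)$, $(\gamma,\beta+\gamma,\beta)$, $(\gamma,\alpha,\alpha+\gamma)$. The four other choices of the first two entries have sums $\beta+\gamma,\alpha+\beta,\gamma,\gamma$. None of these occurs as a third entry.

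{\bf (3)} Take $(b,b,0,0,0)$, $(0,a,0,a,a)$, $(0,b,b,0,b)$. Within the hull, $\delta_5$ determines the other entries.

{\bf (4)} Take $(r,s,t)=(k,k,k),\ (k+1,k,k),\ (k+1,k+1,k)$ for $k=0,1,2$. These are exactly the triples with $s-t,\ r-t,\ r-s\in\{0,1\}$, and each of these three conditions involves only one coordinate of $\Theta$.
\end{proof}

\begin{RE}\label{nine}
$\Theta$ has neither $\Delta_3$ nor $C_5^2$ as a minor.
\end{RE}
\begin{proof}
A $C_m^2$ minor gives a closed walk of length $m$ in $\Z_3^3$ in which each step changes one variable and consecutive steps change different variables. No variable changes exactly once. So if $m\leq5$, only two variables change. They alternate, and hence $m$ is even.
\end{proof}

\paragraph{Building ideal clutters.}

\begin{LE}\label{blocks}
The following statements hold.
\begin{enumerate}[(1)]
\item Path codes have the MFMC property, and Klein codes are ideal.
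\item If $\cC'$ arises by substituting clutters $\cD_v$ into $\cC$, then $\cC$ is a minor of $\cC'$. If $\cC$ and all the $\cD_v$ are ideal, so is $\cC'$.
\end{enumerate}
\end{LE}
\begin{proof}
{\bf (1)} The first statement is Menger's theorem for digraphs with vertex capacities. The second is \cite[Lemma 7.1]{AL}, since $\V$ is the additive group of $GF(4)$.

{\bf (2)} To recover $\cC$, choose a member of each $\cD_v$, delete the elements outside it, and contract all but one of its elements.

By Lehman's width--length theorem~\cite{Lehman}, a clutter is ideal if and only if, for all $\ell,w\geq0$, the minimum $\ell$-length of a member times the minimum $w$-weight of a cover is at most $\ell^\top w$. Given $\ell,w$ for $\cC'$, let $\ell'_v,w'_v$ be these two minima for $\cD_v$. A set covers $\cC'$ exactly when the elements $v$ for which it covers $\cD_v$ form a cover of $\cC$. So the two minima for $(\cC',\ell,w)$ equal those for $(\cC,\ell',w')$. Their product is at most $\sum_v\ell'_vw'_v\leq\ell^\top w$.
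\end{proof}

\section{Critical sets and parity checks}\label{sec:critical}

Let $S$ be a group code. A set $K\subseteq[n]$ with $|K|\geq3$ is \emph{critical} if there is a vector $\alpha\in\prod_{i\in K}G_i$ outside $S|_K$ such that $\alpha|_{K-i}\in S|_{K-i}$ for all $i\in K$. Given a critical set $K$ and $i\in K$, define subgroups $R_i\leq U_i\leq G_i$ by
\begin{align*}
R_i&:=\{y_i: y\in S|_K\text{ is supported on }\{i\}\},\\
U_i&:=\bigcap_{j\in K-i}\{y_i: y\in S|_K\text{ is supported on }\{i,j\}\}.
\end{align*}
Their preimages in $S$ are $L_i:=N_iN_{K-i}$ and $\bigcap_{j\in K-i}N_iN_{K-i-j}$. Both lie in $\cL(S)$. Put $P:=S|_K\cap\prod_{i\in K}U_i$.

The next lemma is a group-theoretic relative of the description of critical relations by Kearnes and Szendrei~\cite{KS}.

\begin{LE}\label{parity}
There are a nontrivial abelian group $D$ and surjective homomorphisms $\varphi_i:U_i\to D$ with kernels $R_i$ such that
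\[
P=\Big\{y\in\prod_{i\in K}U_i:\ \sum_{i\in K}\varphi_i(y_i)=0\Big\}.
\]
\end{LE}
\begin{proof}
For distinct $i,j,k$, the commutator of words supported on $\{i,j\}$ and $\{i,k\}$ is supported on $\{i\}$. Hence $[U_i,U_i]\leq R_i$. As $P\geq\prod R_i$, the quotient $D:=(\prod U_i)/P$ is an abelian group. The natural maps $\varphi_i:U_i\to D$ have kernels $R_i$ and give the displayed formula.

Take $g\in U_i$ and $j\in K-i$. For each $k\in K-i$, choose $y^k\in S|_K$ supported on $\{i,k\}$ with $y^k_i=g$. The words $y^j$ and $y^j(y^k)^{-1}$ show that $y^j_j\in U_j$. So $y^j\in P$, and $\varphi_i(g)$ lies in the image of $\varphi_j$. Therefore each $\varphi_j$ is onto.

Finally, after multiplying $\alpha$ by a word of $S|_K$, we may assume that $\alpha$ is supported on $\{i\}$. Criticality then says that $\alpha_i\in U_i-R_i$. So $D$ is nontrivial.
\end{proof}

For each $i\in K$ and $\delta\in D$, fix a \emph{representative} in $\varphi_i^{-1}(\delta)$, with $1$ representing $0$. Given distinct $i,j,k\in K$, write $[\delta,\delta',\delta'']$ for the vector with the corresponding representatives at $i,j,k$ and with $1$ elsewhere. The words of this form are a restriction of $S|_K$ and a copy of $\Par_3(D)$. If $S$ is thick, then $|D|=|U_i:R_i|\neq2$. So Lemma~\ref{small}(1),(2) yield the following.

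\begin{CO}\label{D}
A group code with a critical set has $\Delta_3$ or $Q_6$ as a minor. If it is thick and admissible, then $D\cong\V$.
\end{CO}

\begin{LE}\label{common}
Let $K$ be a critical set of a thick admissible group code $S$, and put $M:=\{x\in S:x|_K\in P\}$. Then for all distinct $i,j\in K$,
\[
M=\{x\in S:x_i\in U_i\}=N_iN_j.
\]
\end{LE}
\begin{proof}
For $y\in S|_K$, let $Y(y):=\{j\in K:y_j\notin U_j\}$. The first equality says that $Y(y)$ is always $\emptyset$ or $K$. Suppose not, and choose $s\in S|_K$ with $Y:=Y(s)$ minimal subject to $\emptyset\neq Y\neq K$. After multiplying $s$ by a word of $P$, we may assume that it is supported on $Y$. Since $R_j\leq U_j$, we have $|Y|\geq2$.

Choose $i\in K-Y$ and distinct $j,k\in Y$, and consider the words
\[
[0,0,0],\qquad [a,0,a],\qquad s[a,c,b],\qquad s[b,0,b],\qquad s[0,0,0].
\]
Cyclically consecutive words agree at $j,i,k,j,i$, respectively. Each of these five shared entries occurs in only two of the words.

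Let $y$ lie in their hull. Then $Y(y)\subseteq Y$, so $Y(y)$ is $\emptyset$ or $Y$. In the first case, $y=[\delta,0,\delta]$ with $\delta\in\{0,a\}$. In the second case, $y=s[\delta,\delta',\delta'']$, where $\delta\in\{0,a,b\}$, $\delta'\in\{0,c\}$ and $\delta''\in\{0,b\}$ sum to $0$. In both cases $y$ is one of the five words. Lemma~\ref{cycle} gives a $C_5^2$ minor, a contradiction.

It follows that $N_iN_j\leq M$. Conversely, let $x\in M$. Since $|K|\geq3$, some word of $P$ has entry $1$ at $i$ and $x_j$ at $j$. Hence $x\in N_iN_j$.
\end{proof}

\section{The MFMC property and groups of odd order}\label{sec:helly}

In this section we treat group codes without critical sets, and prove Theorems~\ref{odd} and~\ref{mfmc}.

\paragraph{Distributivity.}
Call a family of normal subgroups \emph{Helly} if any pairwise intersecting cosets of its members have a common point. Fixing the $i$th entry of a word specifies a coset of $N_i$. So if $S$ has no critical set, its kernels form a Helly family.

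Members $A,B_1,\ldots,B_r$ of a Helly family satisfy the Chinese remainder identity
\begin{equation}\label{crt}
\bigcap_t AB_t=A\bigcap_t B_t.
\end{equation}
Indeed, if $g$ lies in the left side, then $gA,B_1,\ldots,B_r$ intersect pairwise, and so $gA$ meets $\bigcap_tB_t$. The other inclusion is clear.

Say that a family \emph{has middles} if, among any three of its members, one is contained in the product of the other two.

\begin{LE}\label{middles}
The kernels of a thick group code with no $C_9^2$ minor have middles.
\end{LE}
\begin{proof}
Suppose that $N_1,N_2,N_3$ violate the condition. By thickness, the product of any two has index at least $3$ in $N_1N_2N_3$. For $r,s,t\in\Z_3$, choose $u^r\in N_1$ distinct modulo $N_2N_3$, choose $v^s\in N_2$ distinct modulo $N_1N_3$, and choose $w^t\in N_3$ distinct modulo $N_1N_2$.

The first entry of $u^rv^sw^t$ depends only on $(s,t)$. It also determines $(s,t)$, as one sees modulo $N_1N_3$ and $N_1N_2$. Label this entry $(s,t)$. In the same way, label the second and third entries $(r,t)$ and $(r,s)$.

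Suppose that a word of $S$ begins with $(s,t),(r,t'),(r',s')$. Modulo $N_1N_2$ it equals both $w^t$ and $w^{t'}$, so $t=t'$. Similarly $s=s'$ and $r=r'$. Thus $\Theta$ is a restriction of $S|_{\{1,2,3\}}$, contrary to Lemma~\ref{small}(4).
\end{proof}

\begin{LE}\label{distributive}
If the kernels of $S$ form a Helly family with middles, then $\cL(S)$ is distributive.
\end{LE}
\begin{proof}
We first close the family under products.
\begin{claim}
If $\cF$ is a Helly family with middles and $A,B\in\cF$, then so is $\cF\cup\{AB\}$.
\end{claim}
\begin{cproof}
Take $C,C'\in\cF$ with $C\not\leq ABC'$ and $C'\not\leq ABC$. The triples $A,C,C'$ and $B,C,C'$ give $A,B\leq CC'$, so $AB\leq CC'$. Thus the enlarged family has middles.

Now take pairwise intersecting cosets of $AB$ and of the members of some $\cY\subseteq\cF$. The latter have a common point, which we may take to be $1$. So it suffices to show that $W:=\bigcap_{C\in\cY}ABC$ is contained in $AB\bigcap\cY$. This is clear if some $C\in\cY$ lies in $AB$. Otherwise, as $\cF$ has middles, each $ABC$ equals $AC$ or $BC$.

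Let $E$ be the intersection of those $C\in\cY$ with $ABC=AC$. By~\eqref{crt}, $A\leq W\leq AE$, so $W=A(W\cap E)$ by the modular law. Moreover, $W\cap E\leq BC$ for every $C\in\cY$. By~\eqref{crt} again, $W\cap E\leq B\bigcap\cY$. The claim follows.
\end{cproof}

By Claim 1, the products of kernels form a Helly family. So do the intersections of such products, because a coset of an intersection is an intersection of cosets. Two applications of~\eqref{crt} give $(\bigcap_sA_s)(\bigcap_tB_t)=\bigcap_{s,t}A_sB_t$, so this last family is closed under products. Together with $S$, it is therefore all of $\cL(S)$, and~\eqref{crt} is the distributive law.
\end{proof}

\paragraph{Hypergraph codes.}
Take nonempty sets $Z_1,\ldots,Z_r\subseteq[n]$, called \emph{hyperedges}, and give each $Z_t$ a variable $a_t$ with a finite range $A_t$. Every assignment to the variables defines a word whose $i$th entry is $(a_t:i\in Z_t)$. These words form a \emph{hypergraph code}.

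The next lemma is an instance of the representation of distributive block structures by Speed and Bailey~\cite{SB}. We include the short proof.

\begin{LE}\label{product}
If $S$ is thick and $\cL(S)$ is distributive, then, up to relabeling symbols, $S$ is a hypergraph code in which every range has size at least $3$.
\end{LE}
\begin{proof}
List the nontrivial join-irreducible members of $\cL(S)$ as $E_1,\ldots,E_r$, in order of nondecreasing size. Let $E_t^-$ be the largest member properly contained in $E_t$, and let $A_t$ be a transversal of $E_t^-$ in $E_t$. By thickness, $|A_t|\geq3$.

Distributivity gives $E_t\cap(E_1\cdots E_{t-1})=E_t^-$. So $A_t$ is also a transversal of $E_1\cdots E_{t-1}$ in $E_1\cdots E_t$, and each $x\in S$ is uniquely a product $a_r\cdots a_1$ with $a_t\in A_t$. The same argument inside $N_i$ gives $|N_i|=\prod_{E_t\leq N_i}|A_t|$.

Put $Z_t:=\{i:E_t\not\leq N_i\}$, which is nonempty. The entry $x_i$ depends only on $(a_t:i\in Z_t)$. There are $|S:N_i|=|G_i|$ such tuples, so this dependence is a bijection.
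\end{proof}

A \emph{path} from $x$ to $y$ in a hypergraph is a sequence of hyperedges in which the first contains $x$, the last contains $y$, and consecutive ones meet. Three vertices form an \emph{asteroidal triple} if any two are joined by a path none of whose hyperedges contains the third.

\begin{theorem}[Tucker~\cite{Tucker}]\label{tucker}
The vertices of a hypergraph can be ordered so that every hyperedge is an interval if and only if there is no asteroidal triple.
\end{theorem}

\begin{LE}\label{hypergraph}
An admissible hypergraph code in which every range has size at least $3$ is a path code.
\end{LE}
\begin{proof}
Suppose that all hyperedges are intervals in some order. Then entries that are consistent on consecutive coordinates give each variable a single value, so the code is a path code. By Theorem~\ref{tucker}, it remains to derive a contradiction from an asteroidal triple $x,y,z$.

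Restrict each range to three values $0,1,2$. Two further restrictions again give hypergraph codes with these ranges. We can \emph{delete} a hyperedge, by fixing its variable. We can also \emph{merge} two intersecting hyperedges into their union, by requiring in a common coordinate that their variables be equal. Apply these operations for as long as $x,y,z$ can be kept asteroidal.

The \emph{trace} of a hyperedge is its intersection with $\{x,y,z\}$. Intersecting hyperedges now have distinct traces, since otherwise they could be merged. So each nonempty trace belongs to at most one hyperedge, which we denote by $e_x$, $e_{xy}$, and so on. The hyperedges with empty trace are pairwise disjoint. A shortest path from $x$ to $y$ avoiding $z$ therefore has one of the forms
\[
(e_{xy}),\qquad(e_x,e_y),\qquad(e_x,f,e_y)\quad\text{with $f$ of empty trace.}
\]
Fix such a path for each of the three pairs. Every hyperedge lies on one of them, as otherwise it could be deleted.

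A hyperedge of empty trace on only one path could be merged with its predecessor. So any such hyperedge lies on at least two paths, and meets each of $e_x,e_y,e_z$. If there is none and exactly one path has two hyperedges, these two could be merged. Up to symmetry, three cases remain.

\smallskip
\emph{Case 1: some $f$ of empty trace meets each of $e_x,e_y,e_z$, or these three hyperedges meet pairwise.}
Delete all other hyperedges. Take the three words in which one of the variables of $e_x,e_y,e_z$ is $1$ and the other two are $0$. If $f$ is present, give its variable a different value in each word.

In any word of the hull, at most one of the three variables equals $1$. This is forced by the coordinates in $f\cap e_x$, $f\cap e_y$ and $f\cap e_z$, or by those in the pairwise intersections. So the word has entry $0$ in at least two of the coordinates $x,y,z$. Lemma~\ref{cycle} gives a $\Delta_3$ minor.

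\smallskip
\emph{Case 2: the paths are $(e_x,e_y)$, $(e_x,e_z)$ and $(e_{yz})$.}
Let $p,r,s,t$ be the variables of $e_x,e_y,e_z,e_{yz}$. The entries at $x,y,z$ are then $p$, $(r,t)$ and $(s,t)$. Take the five words
\[
(p,r,s,t)=(1,0,1,0),\quad(2,0,0,0),\quad(0,1,0,0),\quad(0,2,2,1),\quad(1,2,1,1).
\]
Each of the pairs $(p,r),(r,t),(p,s),(s,t)$ is visible in a single coordinate. So a word of the hull agrees with one of the five on $(p,r)$. The pair $(r,t)$ then forces $t$. Finally, $(p,s)$ forces $s$ when $p\neq0$, and $(p,s)$ and $(s,t)$ together force $s$ when $p=0$. Thus the five words form their own hull.

Cyclically consecutive words share their entries at $y,z,x,y,x$, respectively, and no third word has the shared entry. Lemma~\ref{cycle} gives a $C_5^2$ minor.

\smallskip
\emph{Case 3: the paths are $(e_{xy})$, $(e_{xz})$ and $(e_{yz})$.}
The projection onto $\{x,y,z\}$ is $\Theta$, which has a $C_9^2$ minor.

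\smallskip
Each case contradicts admissibility.
\end{proof}

Lemmas~\ref{middles}, \ref{distributive}, \ref{product} and~\ref{hypergraph} combine to give the following.

\begin{theorem}\label{nocritical}
A thick admissible group code with no critical set is a path code.
\end{theorem}

Over a chain ring, neither thickness nor admissibility is needed.

\begin{LE}\label{chainring}
If $R$ is a chain ring, then a submodule $S$ of $R^n$ with no critical set is a path code.
\end{LE}
\begin{proof}
The members of $\cL(S)$ are submodules, and $S/N_i$ is isomorphic to an ideal of $R$. So the members containing $N_i$ are totally ordered. Hence the sets $\{i:N_i\leq A\}$, for $A\in\cL(S)$, form a laminar family. Order the coordinates so that all these sets are intervals. Then $N_j\leq N_iN_k$ whenever $i\leq j\leq k$.

Suppose that consecutive cosets among $g^1N_1,\ldots,g^nN_n$ meet. For $i\leq j<k$, the words $g^j$ and $g^{j+1}$ agree modulo $N_jN_{j+1}\leq N_iN_k$. So $g^i$ and $g^k$ agree modulo $N_iN_k$, which means that $g^iN_i$ meets $g^kN_k$. By the Helly property, all $n$ cosets contain a common word.
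\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{mfmc}}]
{\bf (ii)$\Rightarrow$(i)} is in Lemma~\ref{blocks}. {\bf (i)$\Rightarrow$(iii)} holds because none of the four clutters has the MFMC property. {\bf (iii)$\Rightarrow$(ii)}: By Corollary~\ref{D}, excluding $\Delta_3$ and $Q_6$ rules out critical sets. Now apply Theorem~\ref{nocritical} or Lemma~\ref{chainring}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{odd}}]
{\bf (ii)$\Rightarrow$(i)} follows from Lemma~\ref{blocks}, and {\bf (i)$\Rightarrow$(iii)} holds because the three clutters are non-ideal. {\bf (iii)$\Rightarrow$(ii)}: The code is thick. By Corollary~\ref{D}, a critical set would give an index $4$ in $\cL(S)$, which is impossible. So Theorem~\ref{nocritical} applies.
\end{proof}

The last proof only uses that neither $2$ nor $4$ occurs as an index in $\cL(S)$. Hence Theorem~\ref{odd} also holds for subspaces of $GF(q)^{d_1}\times\cdots\times GF(q)^{d_n}$ for every $q\notin\{2,4\}$.

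\section{Klein codes: a structure theorem}\label{sec:klein}

Throughout this section, $S$ is a thick admissible group code with a critical set $K$, and we use the notation of Section~\ref{sec:critical}. We first determine how one further coordinate can depend on the parity check.

\begin{LE}\label{attach}
Let $l\notin K$ and $J:=(M\cap N_l)|_K$. If $J\neq P$, then for some $t\in K$,
\[
\{y\in P:y_t=1\}\ \leq\ J\ \leq\ \{y\in P:\varphi_t(y_t)=0\}.
\]
\end{LE}
\begin{proof}
Let $\psi:P\to P/J$ be the quotient map. For $x\in M$ and $y\in P$, the vector $(y,x_l)$ lies in $S|_{K+l}$ exactly when $\psi(y)=\psi(x|_K)$.

For $X\subsetneq K$, let $P[X]$ be the group of words of $P$ supported on $X$. The preimages of $P[X]$ and $J$ in $S$ are $N_{K-X}$ and $N_K(M\cap N_l)$. Both lie in $\cL(S)$, so thickness gives
\begin{equation}\label{nottwo}
|\psi(P[X])|\neq2.
\end{equation}

Take distinct $i,j,k\in K$ and symbols $g_i,g_j,g_k$ with $\varphi_i(g_i)=\varphi_j(g_j)=\varphi_k(g_k)\neq0$. Let $u^{ij}\in P[\{i,j\}]$ be the word with entries $g_i,g_j$, and define $u^{ik},u^{jk}$ likewise.

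\begin{claim}
Each value of $\psi$ on the four words $1,u^{ij},u^{ik},u^{jk}$ is taken at least twice.
\end{claim}
\begin{cproof}
The four words form their own hull in $S|_K$, and any two share an element that the other two miss. Suppose that one of them has a $\psi$-value different from the rest. Extend the other three to words of $S|_{K+l}$. The excluded word is compatible with none of their entries at $l$. So every word in their hull agrees with one of them on $K$, and Lemma~\ref{cycle} gives a $\Delta_3$ minor.
\end{cproof}

\begin{claim}
$P[K-t]\leq J$ for some $t\in K$.
\end{claim}
\begin{cproof}
First suppose that $P[\{i\}]\not\leq J$ for some $i$. Fix any $j,k,g_j,g_k$ as above. By~\eqref{nottwo}, $\psi(u^{ij})$ takes at least three values as $g_i$ ranges over its coset of $R_i$. Choose $g_i$ so that $\psi(u^{ij})\notin\{1,\psi(u^{jk})\}$. Claim 1 forces $\psi(u^{ik})=\psi(u^{ij})$, and then $\psi(u^{jk})=1$. The words $u^{jk}$ obtained in this way generate $P[K-i]$, so $t=i$ works.

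Now suppose that $P[\{i\}]\leq J$ for all $i$. By~\eqref{nottwo}, each $\psi(P[\{i,j\}])$ has order $1$ or $4$. Write $i\sim j$ if it has order $1$. This is an equivalence relation, since $P[\{i,k\}]\leq P[\{i,j\}]\,P[\{j,k\}]$. By Claim 1, one of $u^{ij},u^{ik},u^{jk}$ lies in $J$. So among any three indices, two are equivalent.

As $J\neq P$, there are exactly two classes $K_1,K_2$, and $|P:J|\geq4$. The subgroup $\{y\in P:\sum_{i\in K_1}\varphi_i(y_i)=0\}$ has index $4$ and is contained in $J$, so it equals $J$. If one class is a singleton $\{t\}$, we are done.

Otherwise, choose two indices in each class. Restrict these four coordinates to representatives, the rest of $K$ to $1$, and coordinate $l$ to one compatible symbol for each value of $\psi$. The result is the code of Lemma~\ref{small}(3), which has a $\Delta_3$ minor, a contradiction.
\end{cproof}

Claim 2 is the first inclusion. Let $L:=\{y\in P:\varphi_t(y_t)=0\}$, and suppose that $J\not\leq L$. The group $L$ has index $4$ in $P$, and its preimage is $L_t\in\cL(S)$. So $JL=P$ by thickness. Hence every pair of values of $(\psi,\varphi_t)$ occurs on $P$. By Claim 2, this pair depends only on the entry at $t$.

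Fix $\xi\neq1$ in $P/J$ and distinct $j,k\in K-t$. Take three words of $P$ supported on $\{t,j,k\}$, with representatives at $j$ and $k$, such that
\[
(\psi,\varphi_t,\varphi_j,\varphi_k)=(1,0,b,b),\quad(1,a,0,a),\quad(\xi,b,0,b).
\]
Extend them to coordinate $l$, using the same symbol for the first two. Within their hull, the entry at $t$ determines all other entries. So they form their own hull. Cyclically consecutive words agree at $l,j,k$, respectively, and the third word differs there. Lemma~\ref{cycle} gives a $\Delta_3$ minor, a contradiction.
\end{proof}

From now on, choose $K$ to be a critical set of \emph{maximum size}, say $K=[m]$. Regard each $\varphi_t$ as a homomorphism $M\to\V$ with kernel $L_t$. Define
\[
X_t:=\{i\in[n]:N_i\leq L_t\}\quad(t\in[m]),\qquad X_0:=[n]-(X_1\cup\cdots\cup X_m).
\]
For $x\in M$, the value $\varphi_t(x)$ can be read from any one entry of $x$ in $X_t$.

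\begin{theorem}\label{structure}
The sets $X_1,\ldots,X_m$ are nonempty and pairwise disjoint, and
\[
M=\Big\{x:\ x|_{X_t}\in M|_{X_t}\text{ for }t=0,\ldots,m,\quad \sum_{t=1}^m\varphi_t(x)=0\Big\}.
\]
\end{theorem}
\begin{proof}
Call a critical set $\{i_1,\ldots,i_m\}$ a \emph{frame} if the constructions of Section~\ref{sec:critical} assign to it the same group $M$, and assign to each $i_t$ the group $L_t$. The set $K$ is a frame. In any frame, $i_t\in X_t$. Also $i_t\notin X_s$ for $s\neq t$, because $N_{i_s}N_{i_t}=M\neq L_s$. The following claim is stated for $K$, but it holds for every frame.

\begin{claim}
Let $Y\subseteq[n]-K$ be minimal such that $M|_{K\cup Y}\neq M|_K\times M|_Y$. Then $Y=\{l\}$, and replacing some $t\in K$ by $l$ gives a frame.
\end{claim}
\begin{cproof}
Fix $l\in Y$. The code $M\cap N_{Y-l}$ is a restriction of $S$ and belongs to $\cL(S)$, so it is admissible and thick. By minimality, its projection onto $K$ is $P$. So $K$ is critical for it, with the same $R_i,U_i,\varphi_i$. Lemma~\ref{attach}, applied to this code, gives $t\in K$ such that
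\begin{equation}\label{sandwich}
\{y\in P:y_t=1\}\ \leq\ (M\cap N_Y)|_K\ \leq\ \{y\in P:\varphi_t(y_t)=0\}.
\end{equation}

We show that $K':=(K-t)\cup Y$ is critical. Take $j\in K-t$, and let $\alpha$ be a vector on $K'$ supported on $\{j\}$ with $\alpha_j\in U_j-R_j$. A word of $S$ extending $\alpha$ would lie in $M\cap N_Y$. By~\eqref{sandwich}, $\varphi_j$ would be its only nonzero $\varphi$-value, which is impossible. On the other hand, $\alpha$ extends to a word once any one coordinate is omitted:
\begin{itemize}
\item if $j$ is omitted, use the identity;
\item if $k\in K-\{t,j\}$ is omitted, use a word of $P$ supported on $\{j,k\}$ and the first inclusion in~\eqref{sandwich};
\item if an index in $Y$ is omitted, use a word of $P$ supported on $\{j,t\}$ and the minimality of $Y$.
\end{itemize}
So $K'$ is critical. Since $K$ has maximum size, $Y=\{l\}$.

The sets $K$ and $K'$ share two indices, so by Lemma~\ref{common} they have the same group $M$. Thus $N_l\leq M$, and~\eqref{sandwich} gives $N_l\leq L_t$. Write $i_t:=l$ and $i_s:=s$ for $s\neq t$. Then $N_{i_s}\leq L_s$ for all $s$. As the $\varphi_s$ sum to zero, also $N_{K'-i_s}\leq L_s$. Hence $N_{i_s}N_{K'-i_s}\leq L_s$. Both groups have index $4$ in $M$, so they are equal, and $K'$ is a frame.
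\end{cproof}

If $l\in X_s-K$ with $s\geq1$, then $x_l$ determines $\varphi_s(x)$ on $M$. So Claim 1 applies to $Y=\{l\}$. It shows that $l$ lies in exactly one of $X_1,\ldots,X_m$, and that replacing $s$ by $l$ gives a frame. Thus these sets are disjoint. By repeated replacement, every transversal $T$ of $X_1,\ldots,X_m$ is a frame.

For such a $T$, the group $M|_T$ has index $4$ in $\prod_{i\in T}M|_{\{i\}}$. So it is exactly the subgroup defined by $\sum_t\varphi_t=0$. No frame meets $X_0$, so Claim 1 also gives
\begin{equation}\label{indep}
M|_{T\cup X_0}=M|_T\times M|_{X_0}.
\end{equation}

Clearly $M$ is contained in the set in the statement. Suppose that $x$ belongs to that set but not to $M$, and choose a minimal $I$ with $x|_I\notin M|_I$. Then $I$ lies in no single $X_t$. By~\eqref{indep}, it lies in no set $T\cup X_0$ either. So $I$ contains two indices $i,i'$ of some $X_t$ with $t\geq1$, and an index $j\notin X_t$.

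Hence $I$ is critical for the thick admissible code $M$. Lemma~\ref{common}, applied to $M$, gives
\[
N_iN_{i'}=N_i(N_j\cap M).
\]
The left side lies in $L_t$. The indices $i,j$ lie in a common set $T\cup X_0$, and $m\geq3$, so $M|_{\{i,j\}}=M|_{\{i\}}\times M|_{\{j\}}$. Thus the right side is $M$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
{\bf (ii)$\Rightarrow$(i)} follows from Lemma~\ref{blocks}, and {\bf (i)$\Rightarrow$(iii)} holds because the three clutters are non-ideal.

{\bf (iii)$\Rightarrow$(ii)}: We use induction on $n$. If $S$ has no critical set, apply Theorem~\ref{nocritical}. Otherwise apply Theorem~\ref{structure}, and put $X:=X_1\cup\cdots\cup X_m$.

Each coset of $M$ is the product of its projections onto $X$ and $X_0$. Distinct cosets use disjoint symbols in each coordinate $i\in X$, since $N_i\leq M$. Therefore $\mult(S)$ arises from the clutter of
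\[
S':=\{(xM,x|_{X_0}):x\in S\}
\]
by substituting a copy of $\mult(M|_X)$ for each symbol $xM$ and leaving the other symbols unchanged. The kernels of $S'$ come from members of $\cL(S)$, so $S'$ is thick. It is admissible by Lemma~\ref{blocks}(2).

Next, words of $M$ with distinct values of $\varphi_t$ use disjoint symbols in $X_t$. So, by Theorem~\ref{structure}, $\mult(M|_X)$ arises from $\mult(\Par_m(\V))$ by substituting a copy of $\mult(L_t|_{X_t})$ for each symbol in coordinate $t$. The group $L_t\in\cL(S)$ is the restriction of $S$ given by $x_t\in R_t$. Hence $L_t|_{X_t}$ is thick and admissible.

The codes $S'$ and $L_t|_{X_t}$ have fewer than $n$ coordinates, so the induction hypothesis completes the proof.
\end{proof}

\section{Almost affine codes}\label{sec:aa}

We use two facts from~\cite{SA}. For an almost affine code $S$, the function $X\mapsto\log_q\big|S|_X\big|$ is the rank function of a matroid $\mathcal M$. Every minor of $\mathcal M$ is the matroid of an almost affine code obtained from $S$ by fixing some entries to those of a word and then projecting. Note also that every permutation of $\V$ is affine.

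\begin{proof}[{\bf Proof of Theorem~\ref{aa}}]
{\bf (i)$\Rightarrow$(iii)} is clear. {\bf (ii)$\Rightarrow$(i)} follows from Lemma~\ref{blocks}, since taking products and repeating coordinates are substitutions. For {\bf (iii)$\Rightarrow$(ii)}, we examine three possible minors of $\mathcal M$.

A $U_{2,3}$ minor gives a Latin square. View its rows as permutations $\pi_r$, and label the symbols so that one row is the identity. Suppose that $\pi_r(s')=\pi_{r'}(s)$ with $r\neq r'$. Then $\pi_{r'}(s')=\pi_r(s)$, since otherwise the cells $(r,s),(r,s'),(r',s)$ form their own hull and give $\Delta_3$. So $(\pi_r^{-1}\pi_{r'})^2=1$ for all $r,r'$. Hence the rows square to the identity and commute. They generate a transitive abelian group, which is therefore regular. So the square is the table of an elementary abelian $2$-group; compare~\cite{HW}. By Lemma~\ref{small}(2), $q=4$ and the square is $\Par_3(\V)$ up to relabeling.

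Suppose that $\mathcal M$ has a $U_{2,4}$ minor. Its first three coordinates form $\Par_3(\V)$. Take the four words whose entries there lie in $\{0,a\}$. Any two agree in one of these coordinates, so their fourth entries are distinct. Hence any three form their own hull and give $\Delta_3$, a contradiction.

Suppose that $\mathcal M$ has as a minor the cycle matroid of $K_4\setminus e$, that is, two triangles with a common element. The corresponding code consists of two copies of $\Par_3(\V)$ joined along a coordinate. As all permutations of $\V$ are affine, it is the code of Lemma~\ref{small}(3) up to relabeling. This is again a contradiction.

So the dual of $\mathcal M$ has neither $U_{2,4}$ nor the cycle matroid of $K_4/e$ as a minor. By \cite[Lemma 5.3 and Theorem 5.4]{AL}, each component of such a matroid is the cycle matroid of a bridge, a circuit, or a subdivision of $m\geq3$ parallel edges. Thus each component of $\mathcal M$ is a loop, has rank one, or is a circuit of size $m\geq3$ with parallel elements added. By counting words, $S$ is the product of its projections onto the components. Parallel coordinates determine one another, so only circuits remain to be considered.

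A circuit of size $m\geq3$ has a $U_{2,3}$ minor, so $q=4$. Its code is the graph of a function $f:\V^{m-1}\to\V$ that is bijective in each argument. If all but two arguments are fixed, $f$ takes the form $\gamma(\alpha(x)+\beta(y))$ for permutations $\alpha,\beta,\gamma$, and $\gamma$ is affine. So all mixed second differences of $f$ vanish. Therefore $f=\sum_if_i(x_i)$ for permutations $f_i$, and the code is a Klein code up to relabeling.
\end{proof}

\section{Steps of index $2$}\label{sec:two}

\begin{proof}[{\bf Proof of Theorem~\ref{sharp}}]
Let $H:=\Z_2^n/\langle(1,\ldots,1)\rangle$, and let $h_1,\ldots,h_n$ be the images of the unit vectors. Define
\[
F_n:=\{(g+\langle h_1\rangle,\ldots,g+\langle h_n\rangle):g\in H\}.
\]
Let $\Gamma$ be the Cayley graph of $H$ with generators $h_1,\ldots,h_n$. The elements of $\mult(F_n)$ are the edges of $\Gamma$, and its members are the stars of the vertices. A closed walk uses every generator an even number of times, or every generator an odd number of times. So $\Gamma$ is bipartite for even $n$, and its shortest odd cycle has length $n$ for odd $n$.

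We use two standard facts: the incidence matrix of a bipartite graph is totally unimodular, and a clutter with a totally unimodular matrix has the MFMC property~\cite{HK}.

{\bf (1)} The matrix of a minor is a submatrix of the incidence matrix of $\Gamma$. Fewer than $n$ edges form a bipartite graph, so minors with fewer than $n$ elements have the MFMC property.

Let $C$ be a shortest odd cycle. It has no chord. A vertex outside $C$ has at most two neighbors on $C$, since three would create a shorter odd cycle. So every such vertex lies on an edge with both ends outside $C$. Delete all those edges, and contract the edges with exactly one end on $C$. The resulting minor is $C_n^2$.

{\bf (2)} Since $\Gamma$ is bipartite, $F_n$ has the MFMC property. In a group code that is a path code, a word with $x_j=1$ is the product of its parts before and after $j$, and both parts are words. Hence $N_j\leq N_iN_k$ for $i<j<k$. In $F_n$ this fails for every order, because any three of the $h_i$ are independent.
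\end{proof}

\section{The Replication and $\tau=2$ Conjectures}\label{sec:conj}

A clutter \emph{packs} if the minimum size $\tau$ of a cover equals the maximum number of disjoint members. The Replication Conjecture of Conforti and Cornu\'ejols~\cite{CC} asserts that a clutter all of whose minors pack has the MFMC property. The $\tau=2$ Conjecture of Cornu\'ejols, Guenin and Margot~\cite{CGM} asserts that if an ideal clutter does not pack but all its proper minors do, then $\tau=2$. We deduce Corollary~\ref{conj} as in \cite[Section 9]{AL}.

\begin{proof}[{\bf Proof of Corollary~\ref{conj}}]
None of $\Delta_3,Q_6,C_5^2,C_9^2$ packs. So if every minor of $\mult(S)$ packs, Theorem~\ref{mfmc} gives the MFMC property.

Now suppose that $\mult(S)$ is ideal and does not pack, while all its proper minors do. By Theorem~\ref{mfmc}, one of the four clutters is a minor, and by idealness it is $Q_6$. This minor cannot be proper. Hence $\mult(S)\cong Q_6$, which has $\tau=2$.
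\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGL}
Abdi, A., Cornu\'ejols, G., Guri\v{c}anov\'a, N., Lee, D.:
Cuboids, a class of clutters.
J. Combin. Theory Ser. B {\bf 142}, 144--209 (2020)

\bibitem{AL}
Abdi, A. and Lee, D.:
From coordinate subspaces over finite fields to ideal multipartite uniform clutters.
arXiv:2306.03613 (2023)

\bibitem{CC}
Conforti, M. and Cornu\'ejols, G.:
Clutters that pack and the max-flow min-cut property: a conjecture.
The Fourth Bellairs Workshop on Combinatorial Optimization (1993)

\bibitem{CGM}
Cornu\'ejols, G., Guenin, B., Margot, F.:
The packing property.
Math. Program. {\bf 89}, 113--126 (2000)

\bibitem{FT}
Forney, G.D. and Trott, M.D.:
The dynamics of group codes: state spaces, trellis diagrams, and canonical encoders.
IEEE Trans. Inform. Theory {\bf 39}, 1491--1513 (1993)

\bibitem{HW}
Heinrich, K. and Wallis, W.D.:
The maximum number of intercalates in a Latin square.
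In: Combinatorial Mathematics VIII, Lecture Notes in Math. {\bf 884}, 221--233 (1981)

\bibitem{HK}
Hoffman, A.J. and Kruskal, J.B.:
Integral boundary points of convex polyhedra.
Ann. Math. Studies {\bf 38}, 223--246 (1956)

\bibitem{KS}
Kearnes, K.A. and Szendrei, \'A.:
Clones of algebras with parallelogram terms.
Internat. J. Algebra Comput. {\bf 22}, 1250005 (2012)

\bibitem{Lehman}
Lehman, A.:
On the width-length inequality.
Math. Program. {\bf 17}, 403--417 (1979)

\bibitem{Seymour77}
Seymour, P.D.:
The matroids with the max-flow min-cut property.
J. Combin. Theory Ser. B {\bf 23}, 189--222 (1977)

\bibitem{SA}
Simonis, J. and Ashikhmin, A.:
Almost affine codes.
Des. Codes Cryptogr. {\bf 14}, 179--197 (1998)

\bibitem{SB}
Speed, T.P. and Bailey, R.A.:
On a class of association schemes derived from lattices of equivalence relations.
In: Algebraic Structures and Applications, Marcel Dekker, 55--74 (1982)

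\bibitem{Tucker}
Tucker, A.:
A structure theorem for the consecutive 1's property.
J. Combin. Theory Ser. B {\bf 12}, 153--162 (1972)

\end{thebibliography}

\end{document}
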